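\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\chm}{\operatorname{chm}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\cop}{\operatorname{c}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\scshape Abstract copolarity one and two without classification}
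\end{center}

\begin{quote}\small
{\scshape Abstract}. We give a short proof of the theorems of Francesco Panelli and Carolin Pomrehn on the cohomogeneity of indecomposable representations of abstract copolarity $1$ and $2$. The exceptional representations are recognized from one slice representation, with no appeal to the classification of polar representations or of symmetric spaces.
\end{quote}

\section{Introduction}

Let $\rho=(H,W)$ be an orthogonal representation of a compact Lie group, and let $\chm(\rho)$ be its cohomogeneity. As in \cite{GL}, we always divide out the kernel, so that $H\subseteq\Or(W)$. A \emph{$k$-section} is a subspace $\Sigma\subseteq W$ which meets every orbit and which, at each of its regular points, contains the normal space to the orbit with codimension $k$. The least possible $k$ is the \emph{copolarity} $\cop(\rho)$, and $\rho$ is \emph{polar} if $\cop(\rho)=0$. Gorodski, Olmos and Tojeiro \cite{GOT} introduced this invariant and studied irreducible representations of copolarity $1$. Gorodski and Lytchak \cite[Cor.~1.6]{GL} then proved that a non-reduced irreducible representation of a connected group, of copolarity $1\le k\le 6$, has cohomogeneity $k+2$. Further results in the irreducible case can be found in \cite{GL2,GG}.

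Panelli and Pomrehn \cite{PP} removed the irreducibility assumption for $k=1,2$; see also their theses \cite{Pom,Pan}. They require instead that $\rho$ be \emph{indecomposable}, meaning that $W/H$ is not a product of two metric spaces with more than one point each. The purpose of this note is to simplify the proofs of their two main theorems. The first is the following.

\begin{theorem}\label{thm1}
An indecomposable representation of copolarity $1$ of a compact connected group other than the circle $\T^1$ has cohomogeneity $3$.
\end{theorem}

The second is phrased in the language of \cite{GL}.

\begin{definition}
Two representations are \emph{quotient-equivalent} if their orbit spaces are isometric, and \emph{orbit-equivalent} if an isometry of the representation spaces maps orbits onto orbits. The \emph{abstract copolarity} $\ac(\rho)$ is the least dimension of $G$ among all $(G,V)$ quotient-equivalent to $\rho$. We call $\rho$ \emph{reduced} if $\dim H=\ac(\rho)$. A \emph{minimal reduction} of a non-reduced $\rho$ is a reduced representation quotient-equivalent to it.
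\end{definition}

One has $\ac(\rho)\le\cop(\rho)$, and $\ac(\rho)=0$ exactly when $\rho$ is polar \cite[\S2.3]{GL}. Given $n,m\ge2$ and non-zero integers $a,b_1,\dots,b_m$, let $\T^1\times\SO(n)$ act on $\C^n\oplus\C^m$ by
\begin{equation}\label{model}
(t,A)\cdot(z,w)=(t^aAz,\;t^{b_1}w_1,\dots,t^{b_m}w_m).
\end{equation}
For $a=1$ the first summand is the isotropy representation of the rank $2$ real Grassmannian $\SO(n+2)/(\SO(2)\times\SO(n))$, and its orbits do not depend on $a$. The second summand is the general non-polar representation of $\T^1$ without non-zero fixed vectors.

\begin{theorem}\label{thm2}
Let $\rho$ be a non-reduced, indecomposable representation of a compact connected group, with $\ac(\rho)=2$. Then one of the following holds:
\begin{enumerate}
\item $\chm(\rho)=4$;
\item $\rho$ is orbit-equivalent to a representation \eqref{model} with $n\ge3$. In particular $\rho=\rho_1\oplus\rho_2$, with $\rho_1$ orbit-equivalent to the isotropy representation of a rank $2$ real Grassmannian and $\rho_2$ orbit-equivalent to a non-polar representation of $\T^1$ without non-zero fixed vectors.
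\end{enumerate}
Conversely, every representation \eqref{model} is indecomposable, has cohomogeneity $2m+2\neq4$, and has copolarity and abstract copolarity $2$.
\end{theorem}

This is \cite[Theor.~1.3]{PP}, except that in (ii) we identify the orbits of $\rho$ itself as well as those of its summands.

We keep the plan of \cite{PP}, which goes back to \cite{GL}: study the nice involutions of a minimal reduction, and then carry an invariant splitting back to $W$. The simplification lies in two steps. First, \cite{PP} controls the involutions through the de Rham theorem for metric spaces \cite{FL} and an analysis of isotypical components. Here one rank count (Lemma \ref{rank}) takes the place of both. Second, \cite{PP} identifies $\rho_1$ by means of Dadok's classification \cite{Dad}, the list of Eschenburg and Heintze \cite{EH} and the list of Hermitian symmetric spaces. Here a slice representation shows that the identity component of $\ker\rho_2$ acts reducibly on the first summand (Lemma \ref{slice}), and Schur's lemma then produces the real form $\R^n\subseteq\C^n$. No result of \cite{PP} is assumed.

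Section \ref{sec2} lists the facts that we quote and gives criteria for a representation to be decomposable or reduced. Section \ref{sec3} contains the rank count, and Section \ref{sec4} the proofs of the theorems.

\section{Decomposable and reduced representations}\label{sec2}

We write $G^\circ$ for the identity component of $G$, $V^G$ for the space of fixed vectors, and $\nu_p$ for the normal space to the orbit through $p$. The \emph{boundary} of $V/G$ is the closure of the union of its strata of codimension $1$. A \emph{reflection} of $V/G$ is an isometry whose fixed point set in the principal stratum has codimension $1$.

The slice theorem identifies the tangent cone of $V/G$ at $Gp$ with $\nu_p/G_p$. We also use three general facts about orbit spaces.

\begin{itemize}
\item[(A)] (Luna--Richardson--Straume \cite{LR,Str}; see \cite[\S1.1]{GL}.) If $K$ is a principal isotropy group of $(H,W)$, then $(N_H(K)/K,W^K)$ is quotient-equivalent to $(H,W)$ and has trivial principal isotropy group.
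\item[(B)] (\cite[Prop.~1.1]{GL}.) Let $(G,V)$ and $(H,W)$ be quotient-equivalent. If $V/G^\circ$ has no boundary, then $\dim V\le\dim W$. If $V/G$ has no boundary, then $\dim V=\dim W$.
\item[(C)] (\cite[Prop.~3.2]{GL}.) Let $(G,V)$ and $(H,W)$ be quotient-equivalent. There are subgroups of finite index $G^+\subseteq G$ and $H^+\subseteq H$ such that $V/G^+$ is isometric to $W/H^+$, and $G^+/G^\circ$ acts on $V/G^\circ$ as a group generated by reflections. If $H$ is connected, one may take $G^+=G$.
\end{itemize}

\begin{remark}\label{split}
Let $V=V_1\oplus V_2$ be an orthogonal splitting with $V_1,V_2\ne0$. If $G$ is generated by elements each of which is the identity on $V_1$ or on $V_2$, then $G=G_1\times G_2$ with $G_i\subseteq\Or(V_i)$. Hence $(G,V)$ is decomposable.
\end{remark}

The two parts of the next lemma are known from \cite[\S5]{GL} and \cite[Lemma 2.2]{PP}. Both follow from one formula.

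\begin{lemma}\label{subspaces}
Suppose that $V^G=0$.
\begin{enumerate}
\item If $I:V/G\to W/H$ is an isometry, then $W^H=0$, and the rule $I(V'/G)=W'/H$ defines a bijection between the invariant subspaces of $V$ and of $W$. It respects inclusions and orthogonal complements.
\item If $V/G=X_1\times X_2$, there is an invariant orthogonal splitting $V=V_1\oplus V_2$ with $V_i/G$ isometric to $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ be the image of the origin. For $x=Gu$ and $y=Gv$ we have
\begin{equation}\label{pairing}
d(x,o)^2+d(y,o)^2-d(x,y)^2=2\max_{g\in G}\langle gu,v\rangle .
\end{equation}
The function $g\mapsto\langle gu,v\rangle$ has mean zero. So \eqref{pairing} is non-negative, and it vanishes exactly when $Gu\perp Gv$; we then write $x\perp y$. Consequently the images of the invariant subspaces are precisely the sets $Y^\perp=\{x: x\perp y\text{ for all }y\in Y\}$ with $Y\subseteq V/G$.

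(i) As \eqref{pairing} is non-negative, $o$ is not a midpoint of two distinct points, and so neither is $I(o)$. But $Hw$ is a midpoint of $H(w\pm w/2)$, and the vertex of $W/H$ is a midpoint of $\pm f$ for each $f\in W^H$. Hence $I(o)$ is the vertex and $W^H=0$. Thus $I$ preserves the relation $\perp$, and (i) follows.

(ii) Identify the $X_i$ with the fibres through $o=(o_1,o_2)$. For $x=(x_1,x_2)$ and $y=(y_1,o_2)$, the left side of \eqref{pairing} is $d(x_1,o_1)^2+d(y_1,o_1)^2-d(x_1,y_1)^2$. This vanishes for all $y_1$ if and only if $x_1=o_1$, as one sees by taking $y_1=x_1$. Hence $X_1^\perp=X_2$, and likewise $X_2^\perp=X_1$.
\end{proof}

\begin{lemma}\label{dimension}
Every $\rho=(H,W)$ satisfies $\dim W\ge\chm(\rho)+\ac(\rho)$. Equality holds if and only if $\rho$ is reduced, and then the principal isotropy group $K$ is trivial.
\end{lemma}

\begin{proof}
By (A),
\[
\ac(\rho)\le\dim W^K-\chm(\rho)\le\dim W-\chm(\rho)=\dim H-\dim K .
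\]
If $\rho$ is reduced, both inequalities are equalities. If they are equalities, then $W^K=W$, so $K$ is trivial and $\dim H=\ac(\rho)$.
\end{proof}

The following is a variant of \cite[Prop.~2.8]{PP}; the device of enlarging the group is from \cite[\S2.3]{GL}. The \emph{rank} of an element of $\so(V)$ means its rank as a linear map.

\begin{proposition}\label{criterion}
Let $T=G^\circ$ be a torus, with Lie algebra $\gt\subseteq\so(V)$.
\begin{enumerate}
\item $(G,V)$ is reduced if and only if $\gt$ contains no element of rank $2$.
\item If $(T,V)$ is reduced, then every $(H,W)$ quotient-equivalent to it is reduced, and $\dim W=\dim V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that an element of $\gt$ has a plane $P$ as its image. Then $\SO(P)\subseteq G$, so the closed group $\hat G$ generated by $G$ and $\Or(P)$ has the same orbits as $G$. Every vector is fixed by a reflection in $\Or(P)$, so $\hat G$ has non-trivial principal isotropy group. By Lemma \ref{dimension} for $\hat G$ we get $\dim V>\chm(G,V)+\ac(G,V)$, and $(G,V)$ is not reduced.

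Suppose next that $p$ lies over a stratum of codimension $1$ in $V/T$. The isotropy group $T_p$ acts trivially on $\gt p$, so the non-trivial part of its slice representation is $N=(V^{T_p})^\perp$, and $T_p$ is transitive on the unit sphere of $N$. Since $N$ is a sum of planes which $T$ rotates, $N$ is a single plane and $T_p=\SO(N)$. Thus $\gt$ contains an element of rank $2$.

So if $\gt$ has no such element, $V/T$ has no boundary. The remaining half of (i), and (ii), now follow from (B) and Lemma \ref{dimension}.
\end{proof}

\section{Nice involutions}\label{sec3}

Let $T=G^\circ$ be a torus. For an involution $\omega\in G$ put
\[
V_\omega^-=\{v\in V:\omega v=-v\},\qquad
\gt_\omega^-=\{X\in\gt:\omega X=-X\omega\},\qquad
r(\omega)=\dim\gt_\omega^- .
\]
We call $\omega$ \emph{nice} if $\dim V_\omega^-=r(\omega)+1$. This notion and the next lemma come from \cite[\S4.3]{GL}.

\begin{lemma}\label{lift}
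If $(G,V)$ has trivial principal isotropy group and $G/T$ acts on $V/T$ as a group generated by reflections, then $G$ is generated by $T$ and nice involutions.
\end{lemma}

\begin{proof}
Since $G$ acts freely on its principal orbits, $G/T$ acts effectively on $V/T$. So it suffices to lift each reflection $\gamma\in G/T$ to a nice involution. There is a point $p$ with trivial $T$-isotropy such that $\gamma$ fixes $Tp$ and its differential there is a hyperplane reflection. Choose $\omega\in\gamma$ with $\omega p=p$. On $V=\gt p\oplus\nu_p$ it acts as $\operatorname{Ad}\omega$ on $\gt p\cong\gt$ and as a hyperplane reflection on $\nu_p$. Now $\nu_p$ meets all orbits, so $\omega^2$ fixes a regular point and $\omega^2=1$. Counting $(-1)$-eigenvectors shows that $\omega$ is nice.
\end{proof}

For the rest of this section, $(G,V)$ is a minimal reduction of a non-reduced, indecomposable representation $(H,W)$ with $H$ connected, and $T=G^\circ$ is a torus of dimension $k\ge1$. By Lemma \ref{dimension}, (C) and Lemma \ref{lift}, the group $G$ is generated by $T$ and nice involutions. There is at least one nice involution, because $G\neq T$ by Proposition \ref{criterion}(ii).

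\begin{lemma}\label{rank}
Let $\omega$ be a nice involution with $r=r(\omega)\ge1$, and let $U$ be the sum of the images of the elements of $\gt_\omega^-$. Then $\dim U=2r+2$, and $\omega$ is the identity on $U^\perp$.
\end{lemma}

\begin{proof}
The subspace $U$ is $\omega$-invariant, and $\gt^-_\omega$ vanishes on $U^\perp$. Choose $X\in\gt_\omega^-$ annihilated by none of the non-zero weights of $\gt_\omega^-$. It is invertible on $U$ and exchanges the two eigenspaces of $\omega|_U$. Therefore
\[
\dim U=2\dim(U\cap V_\omega^-)\le 2r+2 .
\]
If $\dim U\le2r$, the $r$-dimensional abelian algebra $\gt_\omega^-$ is a Cartan subalgebra of $\so(U)$. It then contains an element of rank $2$, contrary to Proposition \ref{criterion}(i). So $\dim U=2r+2$ and $V_\omega^-\subseteq U$.
\end{proof}

\begin{proposition}\label{main}
We have $V^T=0$, and $r(\omega)\ge1$ for all nice involutions $\omega$. If $r(\omega)=k$ for one of them, then $\chm(G,V)=k+2$.
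\end{proposition}

\begin{proof}
If $r(\omega)=0$, then $\omega$ commutes with $T$, so the line $V_\omega^-$ is $T$-invariant and lies in $V^T$. Thus $\omega$ is the identity on $(V^T)^\perp$. The other nice involutions are the identity on $V^T$ by Lemma \ref{rank}, and so are the elements of $T$. As $(V^T)^\perp\neq0$, Remark \ref{split} forces $V^T=0$, which also excludes $r(\omega)=0$. If $r(\omega)=k$, then $U^\perp=V^T=0$ in Lemma \ref{rank}. So $\dim V=2k+2$ and $\chm(G,V)=\dim V-k=k+2$.
\end{proof}

\section{Proof of the main results}\label{sec4}

A compact connected group of dimension $1$ or $2$ is a torus, so Section \ref{sec3} applies in both cases. We start with the abstract form of Theorem \ref{thm1}, which is \cite[Theor.~4.1]{PP}.

\begin{theorem}\label{thm1abstract}
A non-reduced, indecomposable representation of abstract copolarity $1$ of a compact connected group has cohomogeneity $3$.
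\end{theorem}

\begin{proof}
A minimal reduction contains a nice involution $\omega$. By Proposition \ref{main} we have $r(\omega)=1=k$, and the cohomogeneity is $3$.
\end{proof}

A representation as in Theorem \ref{thm1} is not polar, so it has abstract copolarity $1$. It is not reduced because the group is not a circle. Thus Theorem \ref{thm1} follows.

\medskip

Now let $\rho=(H,W)$ be as in the first part of Theorem \ref{thm2}, with $\chm(\rho)\ne4$, and let $(G,V)$ be a minimal reduction. By Proposition \ref{main} and Lemma \ref{rank}, for each nice involution $\omega'$ the space $\gt^-_{\omega'}$ is spanned by an element $X_{\omega'}$ of rank $4$, and $\omega'$ is the identity on $\ker X_{\omega'}$. Fix one nice involution $\omega$ and put
\[
X=X_\omega,\qquad V_1=\operatorname{im}X,\qquad V_2=\ker X .
\]
As $V^T=0$, the dimension of $V_2$ is an even number $2m$, and $\chm(\rho)=2m+2$. Here $m\neq1$ by assumption, and $m\ne0$ because a Cartan subalgebra of $\so(4)$ has elements of rank $2$. So $m\ge2$.

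\begin{lemma}\label{structure}
The group $G$ preserves $V_1$ and $V_2$. It acts irreducibly on $V_1$, and as a circle on $V_2$. The kernel $L$ of the action on $V_2$ has $L^\circ=\exp\R X$, and all nice involutions lie in $\omega L^\circ$.
\end{lemma}

\begin{proof}
Any $Y\in\gt\setminus\R X$ is invertible on $V_2$, since $\ker X\cap\ker Y=V^T=0$. As $\dim V_2\ge4$, such a $Y$ can have rank $4$ only if it vanishes on $V_1$. So for each nice involution $\omega'$ there are two possibilities. Either $X_{\omega'}\in\R X$, and $\omega'$ is the identity on $V_2$; or $X_{\omega'}$ vanishes on $V_1$, and $\omega'$ is the identity on $V_1$.

If a non-zero $Y\in\gt$ vanished on $V_1$, then $T=\exp\R X\cdot\exp\R Y$, and $(G,V)$ would be decomposable by Remark \ref{split}. Hence $\gt$ acts faithfully on $V_1$, and only the first possibility occurs. It follows that $G$ preserves $V_1$ and $V_2$, that it acts on $V_2$ through the image of $T$, which is a circle, and that $L^\circ=\exp\R X$.

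By faithfulness, $T$ acts on $V_1$ as a maximal torus of $\SO(4)$. Its only proper non-zero invariant subspaces are two orthogonal planes $P_1,P_2$. Suppose that a nice involution $\omega'$ preserved both. Since it anticommutes with $X$, it would reverse the orientation of each, and so $r(\omega')=2$, which is false. Thus every nice involution exchanges $P_1$ and $P_2$, and $V_1$ is $G$-irreducible.

Finally, $\omega\omega'$ preserves $P_1$ and commutes with $X$, so it agrees on $P_1$ with some $e^{sX}$. The involutions $\omega'$ and $\omega e^{sX}$ agree on $P_1$, hence on its image $P_2$, and both are the identity on $V_2$. So they are equal.
\end{proof}

Identify $V/G$ with $W/H$. By Lemma \ref{subspaces}(i), $W^H=0$ and there is an invariant orthogonal splitting $W=W_1\oplus W_2$ with $W_i/H=V_i/G$ and $W_1$ irreducible. Write $\rho=\rho_1\oplus\rho_2$ accordingly. The circle acting on $V_2$ has a generator of rank $2m\ge4$. Hence, by Proposition \ref{criterion}, $\rho_2(H)$ is a circle and $\dim W_2=2m$. Put $K=\ker\rho_2$.

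\begin{lemma}\label{slice}
The group $K^\circ$ acts reducibly on $W_1$.
\end{lemma}

\begin{proof}
Choose $v\in V_2$ and $w\in W_2$ over the same point of $V_2/G=W_2/H$, both regular for the respective circle actions. Then $G_v=L$ and $H_w=K$. The tangent cone of $V/G=W/H$ at this point therefore has the two descriptions
\[
(V_1/L)\times\R^{2m-1}=(W_1/K)\times\R^{2m-1}.
\]
In both, the fibre $\R^{2m-1}$ through the vertex is the tangent cone of the subset $V_2/G=W_2/H$. The other fibre through the vertex consists of the points whose nearest point in $\R^{2m-1}$ is the vertex. So $V_1/L$ is isometric to $W_1/K$.

Apply (C) to $(L,V_1)$ and $(K,W_1)$ to obtain $L^+$ and $K^+$. If $(u_1,u_2)\in V$ is $G$-regular, then $L_{u_1}$ is trivial. So Lemma \ref{lift} applies, and $L^+$ is generated by $L^\circ$ and involutions $\omega'$ that are nice for $(L^+,V_1)$. Such an $\omega'$ is the identity on $V_2$. Hence $V^-_{\omega'}\subseteq V_1$, and every element of $\gt^-_{\omega'}$ vanishes on $V_2$ and so lies in the Lie algebra of $L$. Thus $\omega'$ is nice for $(G,V)$ as well, and Lemma \ref{structure} gives $L^+\subseteq L^\circ\cup\omega L^\circ$.

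Let $u\in V_1$ be a common eigenvector of the commuting symmetric maps $\omega$ and $X^2$. The plane spanned by $u$ and $Xu$ is invariant under $\omega$ and $X$, so $L^+$ acts reducibly on $V_1$. It fixes no non-zero vector of $V_1$, since $X$ is invertible there. By Lemma \ref{subspaces}(i), $K^+$ acts reducibly on $W_1$, and so does its subgroup $K^\circ$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm2}]
The semisimple part of $H$ lies in $K$, and $H/K$ is a circle. So $H=Z\cdot K^\circ$ for some central circle $Z\cong\T^1$. We repeatedly use Schur's lemma in the following form: a symmetric map of $W_1$ commuting with $H$ is a scalar.

By Lemma \ref{slice} and the irreducibility of $\rho_1$, the circle $Z$ acts non-trivially on $W_1$. The square of its infinitesimal generator is then a negative scalar on $W_1$. Hence $W_1$ has an $H$-invariant orthogonal complex structure $J$ for which $t\in Z$ acts as $t^a$, with $a$ a non-zero integer.

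By Lemma \ref{slice} again, $K^\circ$ commutes with a non-zero symmetric map $S$ of $W_1$ of trace zero. The symmetric map $S-JSJ$ commutes with $J$ and $K^\circ$, hence with $H$, and it has trace zero. So it vanishes, that is, $SJ=-JS$. Then $S^2$ commutes with $H$, and we may rescale so that $S^2=1$. The eigenspaces of $S$ are $E=\ker(S-1)$ and $JE$. With $n=\dim E$, this identifies $W_1=E\oplus JE$ with $\C^n$ in such a way that $K^\circ\subseteq\SO(n)$.

On $W_2$ the group $K^\circ$ acts trivially, and $Z$ acts with $m$ non-zero weights $b_1,\dots,b_m$. Therefore $H$ is contained in the image $\hat H$ of $\T^1\times\SO(n)$ under \eqref{model}. Since $\dim H>2$, we have $n\ge3$.

The three entries of the Gram matrix of $\operatorname{Re}z,\operatorname{Im}z$ and the $2m$ real coordinates of $w$ are independent $\SO(n)$-invariants. So $\hat H$ has cohomogeneity at least $2m+3-1=\chm(\rho)$. A generic $H$-orbit is thus open and closed in the connected $\hat H$-orbit containing it, and the two coincide. By continuity, $H$ and $\hat H$ have the same orbits.
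\end{proof}

For the converse we use the subspace underlying the reduction in \cite[\S4]{PP}.

\begin{proof}[Proof of the second part of Theorem \ref{thm2}]
Let $\rho=(H,W)$ be given by \eqref{model}. Put $\Sigma=\C^2\oplus\C^m\subseteq W$, and let $G\subseteq\Or(\Sigma)$ be the group induced by the stabilizer of $\Sigma$ in $H$. Its identity component $T$ is the image of $\T^1\times\SO(2)$.

Since $\operatorname{Re}z$ and $\operatorname{Im}z$ can be rotated into $\R^2$, the subspace $\Sigma$ meets every orbit. Call $(z,w)\in\Sigma$ \emph{generic} if these two vectors span $\R^2$; such points are dense in $\Sigma$. At a generic point $p$ we have $\Sigma^\perp\subseteq\so(n)p$, so $\nu_p\subseteq\Sigma$. If $(t,A)$ maps a generic point into $\Sigma$, then $A\R^2=\R^2$, so $(t,A)$ stabilizes $\Sigma$. Hence, for generic $p$ and $q$, a point of $Hq$ nearest to $p$ lies in $p+\nu_p\subseteq\Sigma$, and therefore in $Gq$. By continuity, $\Sigma/G\to W/H$ is an isometry.

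In the coordinates $(x,y)$ on the Lie algebra of $\T^1\times\SO(2)$, the weights of $\Sigma$ are, up to sign,
\[
ax+y,\qquad ax-y,\qquad b_1x,\ \dots,\ b_mx .
\]
As $m\ge2$, every non-zero $(x,y)$ acts with rank at least $4$. By Proposition \ref{criterion}(i), $(G,\Sigma)$ is reduced, so $\ac(\rho)=2$ and $\chm(\rho)=\dim\Sigma-2=2m+2$. The inclusion $\nu_p\subseteq\Sigma$ extends by continuity to all $H$-regular points of $\Sigma$. Thus $\Sigma$ is a $2$-section, and $2=\ac(\rho)\le\cop(\rho)\le2$.

Finally, suppose that $\Sigma/G$ is a non-trivial product. By Lemma \ref{subspaces}(ii) it is isometric to $(\Sigma_1/G)\times(\Sigma_2/G)$ for an invariant splitting $\Sigma=\Sigma_1\oplus\Sigma_2$ with $\Sigma_i\neq0$. Let $d_i$ be the dimension of the image of $T$ in $\Or(\Sigma_i)$; it is positive since $\Sigma^T=0$. Comparing the dimensions of the quotients gives $d_1+d_2=2$, so $d_1=d_2=1$. All the weights then lie on two lines. This is impossible, because $ax+y$, $ax-y$ and $b_1x$ are pairwise independent.
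\end{proof}

\end{document}
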